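# Characterization of Decoupling Transforms for Fractional Programming: Uniqueness and Optimality

Claude

*Autonomous unpublished manuscript*

*Abstract*—**The quadratic transform of Shen and Yu separates the numerator of a ratio from its denominator while preserving the value of the ratio. Their uniqueness theorem assumes that the transformed objective is quadratic in the auxiliary variable. This paper removes that assumption. For scalar ratios, uniqueness then fails: without any continuity or concavity hypothesis, every value-preserving decoupling is shown to reduce to one member of a one-parameter family of power transforms. For vector and matrix ratios the answer is the opposite. Once the denominator is at least $2\times2$, ordinary concavity forces the quadratic transform among all decouplings of the same shape and unitary symmetry. Finally, on smooth single-ratio problems, each power transform is shown to have the best local convergence factor among all smooth decoupled surrogates in its convexity class. On the example of Shen and Yu, a power transform reduces this factor from $1/3$ to $1/7$.**

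## I. Overview

FRACTIONAL programming (FP) is widely used in communication system design, where the objective often contains one ratio per link. Dinkelbach's method [2] decouples a single ratio, but it changes the objective value, so it cannot be applied term by term to a sum. The quadratic transform of Shen and Yu [1] avoids this difficulty. Their main theorem verifies four natural conditions for it, and proves that it is unique if the second derivative in the auxiliary variable is also required to be independent of that variable. This leaves open whether the quadratic form follows from the four conditions, and whether a different transform could be better.

The technique has since been extended to matrix ratios [3], mixed max-and-min problems [4], and singular denominators [5]; see [6] for a survey. A nearly identical scalar reformulation is traced in [3] to earlier work of Benson. Transforms based on mean inequalities are given in [7], [8], and a tighter treatment of the outer logarithm in rate maximization is given in [9]. A local $O(1/k)$ error bound for the quadratic transform is proved in [10]. These works construct or analyze particular transforms. To our knowledge, [1, Theorem 1] is still the only characterization, and none is known for matrix ratios.

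This paper answers both questions. Its main contributions are the following:

- *Scalar Ratios:* All transforms that decouple a ratio in the sense of [1] and preserve its value are classified by an exponent $p>1$. The quadratic transform is the case $p=2$. No regularity is assumed, and the auxiliary variable may range over any set.

- *Matrix Ratios:* In dimension two or higher, only $p=2$ survives. Uniqueness up to an affine change of the auxiliary variable and a rotation of the numerator then holds under ordinary concavity.

- *Convergence Rate:* The local convergence factor of each power transform is computed exactly for the single-ratio problem. A matching lower bound is proved for a much larger class of surrogates.

Several ingredients are classical. The validity of the power transform is Young's inequality. The principle that homogeneity and separability lead to power laws is familiar from functional equations [11]. We also use the standard linearization of minorization-maximization algorithms [12] and Wigner's theorem [13], [14]. The new results are the converse statements and the optimality bound.

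Vectors and matrices are written in bold, and $\dagger$ is the conjugate transpose. The real space of $d\times d$ Hermitian matrices is $\mathbb S$, and its positive definite cone is $\mathbb S_{++}$. We write $\langle\mathbf X,\mathbf Y\rangle=\mathrm{Re}\,\mathrm{tr}(\mathbf X^\dagger\mathbf Y)$, with norm $\|\cdot\|$. For a real function $\phi$ on an arbitrary subset $\mathcal E$ of a Euclidean space, $\xi$ is a *subgradient* at $x$ if $\phi(x')\ge\phi(x)+\langle\xi,x'-x\rangle$ for all $x'\in\mathcal E$.

## II. Scalar Fractional Programming

### A. Classic Techniques

Given $A_i(\mathbf x)\ge0$ and $B_i(\mathbf x)>0$, consider the problem

$$\underset{\mathbf x\in\mathcal X}{\text{maximize}}\quad\sum_{i=1}^M\frac{A_i(\mathbf x)}{B_i(\mathbf x)}.\tag{1}$$

A transform replaces each ratio by a real function $g(A,B,y)$, where $y\in\mathcal Y$ is an auxiliary variable. It must work for every problem, so the conditions of [1] are imposed for all $A\ge0$ and $B>0$:

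C1: *(Decoupling)* $g(A,B,y)=f(A)q_1(y)+h(B)q_2(y)$.

C2: *(Equivalent Solution)* The original and transformed problems have the same optimal $\mathbf x$.

C3: *(Equivalent Objective)* $\max_{y}g(A,B,y)$ is attained and equals $A/B$.

C4: *(Concavity)* $\mathcal Y$ is convex and $g$ is concave in $y$.

Condition C2 follows from C3. By [1, Theorem 1], the quadratic transform

$$g(A,B,y)=2y\sqrt A-y^2B\tag{2}$$

meets all four conditions. The uniqueness part of that theorem takes $\mathcal Y=\mathbb R$ and assumes in addition that $\partial^2g/\partial y^2$ does not depend on $y$.

### B. Proposed Power Transform

For $p>1$ and $y\in\mathbb R$, define the *power transform*

$$g_p(A,B,y)=p\,yA^{\frac1p}-(p-1)\,|y|^{\frac p{p-1}}B^{\frac1{p-1}}.\tag{3}$$

It is strictly concave in $y$, and differentiation shows that its maximum is $A/B$, attained at

$$y^\star=\frac{A^{(p-1)/p}}{B}.\tag{4}$$

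Thus C1–C4 do not single out (2). The next theorem shows that the exponent is the only essential freedom.

*Theorem 1 (Characterization of Scalar Transforms):* For every $p>1$, $g_p$ satisfies C1–C4. Conversely, let $g$ satisfy C1 and C3, with $\mathcal Y,f,h,q_1,q_2$ otherwise arbitrary. Then there is a unique $p>1$ such that

$$f(A)=s_1(A)\,A^{\frac1p}\quad\text{and}\quad h(B)=s_2B^{\frac1{p-1}}\qquad(A,B>0),\tag{5}$$

where $s_2\neq0$ is a constant, and $s_1$ never vanishes and takes at most one value of each sign. Moreover, there is a function $t:\mathcal Y\to[0,\infty)$ such that

$$g(A,B,y)\le g_p(A,B,t(y))\quad\text{for all }A,B,y.\tag{6}$$

If $y$ is a maximizer for some $(A_0,B_0)$ with $A_0>0$, then $t(y)=A_0^{(p-1)/p}/B_0$, and equality holds in (6) for all $B$ and all $A$ with $f(A)f(A_0)\ge0$.

*Proof:* See Appendix A. ∎

The sign ambiguity is unavoidable, because $\sqrt A$ in (2) may be multiplied by an arbitrary sign depending on $A$. When $f$ does not change sign, as is implicit in [1], the theorem gives the following explicit list.

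*Corollary 1:* Suppose that $g$ satisfies C1 and that $f$ does not take both signs. Then C2–C4 hold if and only if $\mathcal Y$ is convex and

$$g(A,B,y)=p\,\tau(y)A^{\frac1p}-(p-1)\,t(y)^{\frac p{p-1}}B^{\frac1{p-1}}\tag{7}$$

for some $p>1$, where

- $\tau$ is concave, $t\ge\max\{\tau,0\}$, and $t^{p/(p-1)}$ is convex;
- $t$ has a zero, and for each $c>0$ there is a $y$ with $\tau(y)=t(y)=c$.

*Proof:* Theorem 1 gives (7) with $\tau\le t$. Maximizers for $(0,1)$ and $(1,1/c)$ give the second item. Setting $A=0$ in C4 shows that $t^{p/(p-1)}$ is convex, and letting $B\to0$ shows that $\tau$ is concave. The converse follows from (4). ∎

The uniqueness result of [1] is a special case. Under its extra hypothesis, $\tau$ and $t^{p/(p-1)}$ are polynomials of degree at most two. Since $\tau$ is concave and unbounded above, it is affine and nonconstant. Then $t^{p/(p-1)}=\tau^{p/(p-1)}$ on a half-line, which forces $p=2$ and $t^2=\tau^2$.

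### C. Ratio Minimization

The same argument classifies the transforms for minimization.

*Proposition 1:* Let $g$ satisfy C1, and let $\min_yg(A,B,y)=A/B$ for all $A,B>0$. Then there is a $p\in(0,1)$ such that, whenever $y$ is a minimizer for $(A_0,B_0)$,

$$g(A,B,y)=g_p\big(A,B,A_0^{(p-1)/p}/B_0\big)\quad\text{for all }A,B>0.$$

*Proof:* See Appendix A. ∎

Conversely, for $0<p<1$ the weighted arithmetic-geometric mean inequality gives $\min_{y>0}g_p=A/B$, attained at (4). Up to a scaling of $y$, the case $p=1/2$ is the transform of [7].

## III. Multidimensional and Complex FP

### A. Problem Statement

Multi-antenna systems lead to the ratio $\mathrm{tr}(\mathbf A^\dagger\mathbf B^{-1}\mathbf A)$, where $\mathbf A\in\mathbb C^{d\times n}$ and $\mathbf B\in\mathbb S_{++}$. Its quadratic transform, given in [1, Theorem 2] for $n=1$ and in [3] in general, is

$$2\langle\mathbf Y,\mathbf A\rangle-\langle\mathbf Y\mathbf Y^\dagger,\mathbf B\rangle,\qquad\mathbf Y\in\mathbb C^{d\times n}.\tag{8}$$

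As in the scalar case, we allow each of the four factors to be replaced by an arbitrary function of the same size. The counterparts of C1, C3, and C4 are as follows.

M1: *(Decoupling)* With $\mathbf F,\mathbf Q_1$ valued in $\mathbb C^{d\times n}$ and $\mathbf H,\mathbf Q_2$ valued in $\mathbb S$,

$$g(\mathbf A,\mathbf B,y)=\langle\mathbf Q_1(y),\mathbf F(\mathbf A)\rangle+\langle\mathbf Q_2(y),\mathbf H(\mathbf B)\rangle,\tag{9}$$

and $\mathbf F$ respects the symmetry of the ratio:

$$\mathbf F(\mathbf A\mathbf W)=\mathbf F(\mathbf A)\mathbf W\quad\text{for every unitary }\mathbf W\in\mathbb C^{n\times n}.\tag{10}$$

M3: *(Equivalent Objective)* $\max_yg(\mathbf A,\mathbf B,y)$ is attained and equals $\mathrm{tr}(\mathbf A^\dagger\mathbf B^{-1}\mathbf A)$.

M4: *(Concavity)* $\mathcal Y$ is a convex subset of $\mathbb C^{d\times n}$ and $g$ is concave in $y$.

For $n=1$, condition (10) says only that $\mathbf F$ commutes with a phase rotation. No continuity is assumed.

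### B. Uniqueness of the Quadratic Transform

*Theorem 2 (Uniqueness in the Multidimensional Case):* Let $d\ge2$ and $n\ge1$. If $g$ satisfies M1 and M3, then there are a map $\mathbf Z:\mathcal Y\to\mathbb C^{d\times n}$ and unitary matrices $\mathbf W(\mathbf A)$ such that, for all $\mathbf A,\mathbf B,y$,

$$g(\mathbf A,\mathbf B,y)\le2\langle\mathbf Z(y),\mathbf A\mathbf W(\mathbf A)\rangle-\mathrm{tr}\big(\mathbf Z(y)^\dagger\mathbf B\mathbf Z(y)\big).\tag{11}$$

If M4 also holds, then $\mathcal Y=\mathbb C^{d\times n}$, the map $\mathbf Z$ is a real-affine bijection, and (11) is an identity.

*Proof:* See Appendix B. ∎

The rotation $\mathbf W(\mathbf A)$ leaves the ratio unchanged and plays the role of the sign in Theorem 1.

The restriction $d\ge2$ is necessary. For $d=1$ and every $p>1$, the function

$$p\,\big\langle\mathbf Y,\|\mathbf A\|^{\frac2p-1}\mathbf A\big\rangle-(p-1)\|\mathbf Y\|^{\frac p{p-1}}B^{\frac1{p-1}}\tag{12}$$

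satisfies M1, M3, and M4, with the first term read as zero at $\mathbf A=\mathbf 0$.

Condition (10) is also necessary. Let $n=1$, let $\tilde{\mathbf a}$ be a phase rotation of $\mathbf a$ whose first entry is real, and put $\mathbf F(\mathbf a)=\tilde{\mathbf a}+\mathrm i\|\mathbf a\|^2\mathbf e_1$. Both $\tilde{\mathbf a}$ and $\|\mathbf a\|^2$ are real-linear functions of $\mathbf F(\mathbf a)$. Hence

$$2\langle\mathbf y,\tilde{\mathbf a}\rangle-\|\mathbf a\|^2-\mathbf y^\dagger(\mathbf B^{-1}+\mathbf I)^{-1}\mathbf y\tag{13}$$

has the form (9). It satisfies M3 and M4, but it is not affine in $\mathbf B$.

## IV. Convergence Rate

### A. Iterative Optimization

Because of C3, the power transform can be applied to each ratio in (1). The resulting procedure, stated as Algorithm 1, never decreases the objective.

---

**Algorithm 1: Power Transform for Problem (1)**

**Step 0:** Choose $p>1$ and a feasible $\mathbf x$.

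**Repeat**

  **Step 1:** Set each $y_i$ according to (4).

  **Step 2:** Maximize $\sum_ig_p(A_i(\mathbf x),B_i(\mathbf x),y_i)$ over $\mathbf x\in\mathcal X$.

**until** the objective converges.

---

Step 2 is a convex problem whenever $\mathcal X$ is convex, each $A_i$ is concave, and each $B_i^{1/(p-1)}$ is convex. We call such a problem *$p$-convex*. The case $p=2$ is the concave-convex condition of [1].

### B. Optimality of the Power Transform

We compare Algorithm 1 with a class of methods that need not have the product form in C1. A *decoupled surrogate* is a function

$$m(A,B\,|\,A_0,B_0)=m_1(A\,|\,A_0,B_0)+m_2(B\,|\,A_0,B_0),$$

defined for $A\ge0$ and $B,A_0,B_0>0$, such that $m\le A/B$ with equality at $(A,B)=(A_0,B_0)$.

Call $m$ *$p$-admissible* if $m_2$ is a concave function of $B^{1/(p-1)}$. Any decoupled surrogate that is concave in $\mathbf x$ on all $p$-convex problems is $p$-admissible, as is seen by taking $A$ constant and $B(x)=x^{p-1}$. With $u=(A/A_0)^{1/p}$ and $v=(B/B_0)^{1/(p-1)}$, the power transform gives the $p$-admissible surrogate

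$$m^{(p)}=\frac{A_0}{B_0}\big(pu-(p-1)v\big).\tag{14}$$

*Proposition 2:* Every $p$-admissible decoupled surrogate satisfies $m\le m^{(p)}$ whenever $u$ lies between $1$ and $v$.

*Proof:* By scaling, take $A_0=B_0=1$. Let $\mu(v)=m_2(v^{p-1})$, which is concave. We have $m_1(1)+\mu(v)\le v^{1-p}$ with equality at $v=1$. So the right derivative of $\mu$ at $1$ is at most $1-p$, and its left derivative is at least $1-p$. For $u$ between $1$ and $v$, concavity then gives

$$\mu(v)-\mu(u)\le(1-p)(v-u).$$

Adding the inequality $m_1(u^p)+\mu(u)\le u^p/u^{p-1}=u$ completes the proof. ∎

Now consider a single ratio $r(\mathbf x)=A(\mathbf x)/B(\mathbf x)$ on a convex set $\mathcal X$ in a real Euclidean space, and the iteration

$$\mathbf x_{k+1}=\arg\max_{\mathbf x\in\mathcal X}\;m\big(A(\mathbf x),B(\mathbf x)\,|\,A(\mathbf x_k),B(\mathbf x_k)\big).\tag{15}$$

Let $\mathbf x^\star$ be an interior maximizer of $r$, near which $A$ and $B$ are positive and twice continuously differentiable. Assume that $\mathbf K=-\nabla^2r(\mathbf x^\star)\succ\mathbf 0$, and put

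$$\boldsymbol\beta=\frac{\nabla B(\mathbf x^\star)}{B(\mathbf x^\star)},\qquad\theta=r(\mathbf x^\star)\,\boldsymbol\beta^\top\mathbf K^{-1}\boldsymbol\beta.\tag{16}$$

The *convergence factor* $\rho(m)$ is the spectral radius of the Jacobian of the map $\mathbf x_k\mapsto\mathbf x_{k+1}$ at $\mathbf x^\star$.

*Theorem 3 (Optimal Convergence Factor):* Let $m$ be a $p$-admissible decoupled surrogate that is twice continuously differentiable in its four arguments when they are positive. Suppose that the objective in (15) is concave in $\mathbf x$. Then the iteration map is continuously differentiable near $\mathbf x^\star$, it fixes $\mathbf x^\star$, and

$$\rho(m)\ge\frac{\theta}{\theta+p(p-1)}.\tag{17}$$

Equality holds for $m=m^{(p)}$.

*Proof:* Write the objective in (15) as $r(\mathbf x)-\Delta(\mathbf x,\mathbf x_k)$. The gap $\Delta$ is nonnegative and vanishes on the diagonal, so $\nabla_1\Delta(\mathbf x,\mathbf x)=\mathbf 0$ near $\mathbf x^\star$. Differentiating this identity gives

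$$\mathbf E:=\nabla_{11}\Delta(\mathbf x^\star,\mathbf x^\star)=-\nabla_{12}\Delta(\mathbf x^\star,\mathbf x^\star)\succeq\mathbf 0.$$

Since $\mathbf K+\mathbf E\succ\mathbf 0$, the implicit function theorem solves the first-order condition of (15) near $\mathbf x^\star$. The solution is a strict local maximizer, hence the unique maximizer by concavity. The Jacobian of the iteration at $\mathbf x^\star$ is $(\mathbf K+\mathbf E)^{-1}\mathbf E$.

Let $A^\star,B^\star,r^\star$ be the values at $\mathbf x^\star$, and define

$$\delta(s)=1-\frac{m(sA^\star,sB^\star\,|\,A^\star,B^\star)}{r^\star},\qquad\epsilon=\delta''(1).$$

Stationarity of $r$ gives $\nabla A=A^\star\boldsymbol\beta$ and $\nabla B=B^\star\boldsymbol\beta$ at $\mathbf x^\star$. Moreover, $A/B-m(A,B\,|\,A^\star,B^\star)$ has zero gradient at $(A^\star,B^\star)$. The chain rule therefore gives $\mathbf E=\epsilon r^\star\boldsymbol\beta\boldsymbol\beta^\top$. The Jacobian has rank at most one, and the Sherman–Morrison formula yields

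$$\rho(m)=\frac{\epsilon\theta}{1+\epsilon\theta}.\tag{18}$$

Since $s^{1/p}$ lies between $1$ and $s^{1/(p-1)}$, Proposition 2 gives

$$\delta(s)\ge1-ps^{\frac1p}+(p-1)s^{\frac1{p-1}},$$

with equality for $m^{(p)}$. Both sides and their first derivatives vanish at $s=1$. Comparing second derivatives gives $\epsilon\ge1/(p(p-1))$, and (17) follows from (18). ∎

Taking $p=2$ shows that the quadratic transform is locally fastest among all smooth decoupled surrogates that preserve concavity on every concave-convex problem. Unless $\nabla B(\mathbf x^\star)=\mathbf 0$, none of them has the zero convergence factor of Dinkelbach's method. The slowdown observed in [1] is thus unavoidable in this class.

Additional structure in the denominator permits a faster transform. If $B(\mathbf x)=\|\mathbf M\mathbf x+\mathbf c\|^2+\sigma^2$, then $\sqrt B$ is convex and $p=3$ is allowed. The factor drops from $\theta/(\theta+2)$ to $\theta/(\theta+6)$.

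### C. Example

The problem used in [1, Section II-F] is to maximize $x/(x^2+1)$ over $x\ge0$. Here $x^\star=1$, $r^\star=K=1/2$, and $\beta=1$, so $\theta=1$. For $p=2$, Theorem 3 recovers the factor $1/3$ computed in [1]. For $p=3$, the transformed objective

$$3y\,x^{1/3}-2y^{3/2}\sqrt{x^2+1},\qquad y\ge0,$$

is still concave in each variable, and the factor is $1/7$.

## V. Conclusion

This paper determines what the conditions behind the quadratic transform imply when a quadratic form is not assumed. For scalar ratios they yield the power transforms. For matrix ratios of dimension at least two, their unitarily symmetric counterparts yield only the quadratic transform. Each power transform also has the best convergence factor in its convexity class. This last result is local and concerns a single ratio; the best exponent for a given multiple-ratio problem is not determined here.

## Appendix A: Proof of Theorem 1 and Proposition 1

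The following lemma replaces any regularity assumption.

*Lemma 1:* Let $\psi$ be differentiable at $1$ with $\psi(1)=1$. Suppose that $\varphi:(0,\infty)\to\mathbb R\setminus\{0\}$ satisfies $\varphi(x')/\varphi(x)\ge\psi(x'/x)$ whenever $x'/x$ is near $1$. Then $\varphi(x)=\varphi(1)x^{\psi'(1)}$.

*Proof:* Exchanging $x$ and $x'$ gives, for $x'$ near $x$,

$$\psi(x'/x)\le\frac{\varphi(x')}{\varphi(x)}\le\frac1{\psi(x/x')}.$$

Both bounds equal $1+\psi'(1)(x'-x)/x+o(|x'-x|)$. Hence $\varphi$ is differentiable and $x\varphi'(x)=\psi'(1)\varphi(x)$. ∎

The direct part of Theorem 1 is verified in Section II-B. Now assume C1 and C3.

*1) A common exponent:* The value $A/B$ is determined by $(f(A),h(B))$, so $f$ and $h$ are injective. On their ranges define $\alpha(f(A))=A$ and $\gamma(h(B))=1/B$. If $y$ is a maximizer at $(u,v)=(f(A),h(B))$, then

$$\alpha(u')\gamma(v')\ge q_1(y)u'+q_2(y)v'\tag{19}$$

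for all $(u',v')$, with equality at $(u,v)$. Thus $q_1(y)/\gamma(v)$ is a subgradient of $\alpha$ at $u$. If $\alpha(u)>0$, then $q_2(y)/\alpha(u)$ is a subgradient of $\gamma$ at $v$.

For a function on a subset of $\mathbb R$, the sets of subgradients at two different points are intervals lying on opposite sides of the difference quotient. Their interiors are disjoint, so only countably many of them contain more than one point. We may therefore choose $v_0$ at which $\gamma$ has a unique subgradient $\eta_0$. Likewise, choose $u_0$ with $\alpha(u_0)>0$ at which $\alpha$ has a unique subgradient. Put

$$p=1-\frac{v_0\eta_0}{\gamma(v_0)}.$$

If $\alpha(u)>0$, equality in (19) at $(u,v_0)$ shows that $\alpha$ has a subgradient $\xi$ at $u$ with $u\xi=p\,\alpha(u)$. This applies in particular to the unique subgradient at $u_0$. Equality in (19) at $(u_0,v)$ then shows that $\gamma$ has a subgradient $\eta$ at every $v$ with $v\eta=(1-p)\gamma(v)$.

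If $p=0$, every nonzero $u$ with $\alpha(u)>0$ would minimize the injective function $\alpha$, which is impossible. Similarly $p\ne1$. Hence $f(A)\ne0$ for $A>0$, and $h(B)\neq0$. The subgradient inequalities now read

$$\frac{A'}{A}\ge1+p\left(\frac{f(A')}{f(A)}-1\right),\qquad A>0,\ A'\ge0,\tag{20}$$

$$\frac{B}{B'}\ge1+(1-p)\left(\frac{h(B')}{h(B)}-1\right),\qquad B,B'>0.\tag{21}$$

*2) The range of the exponent:* Choose distinct $A,A'>0$ with $x=f(A')/f(A)>0$. Then $x\ne1$, and

$$\big(1+p(x-1)\big)\big(1+p(x^{-1}-1)\big)=1+p(1-p)\frac{(x-1)^2}{x}.\tag{22}$$

If $0<p<1$, both factors are positive and their product exceeds $1$. But (20), applied in both orders, bounds this product by $1$.

If $p<0$, then (20) becomes $f(A')/f(A)\ge1+(A'/A-1)/p$. Lemma 1 gives $f(A)=f(1)A^{1/p}$, which is unbounded as $A\to0$. But the choice $A'=0$ gives $f(0)/f(A)>1$ for all $A>0$, a contradiction. Hence $p>1$.

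*3) The functions $f$ and $h$:* Inequality (21) becomes

$$\frac{h(B')}{h(B)}\ge1-\frac{B/B'-1}{p-1},$$

so $h(B)=s_2B^{1/(p-1)}$ by Lemma 1. This also shows that $p$ is unique.

Suppose that $f(A')=xf(A)$ with $x>0$. Then $g(A',x^{p-1},y)=x\,g(A,1,y)$ for all $y$, and C3 gives $A'=x^pA$. Thus, for $A>0$, the quotient $f(A)/A^{1/p}$ depends only on the sign of $f(A)$, which proves (5). It also shows that $f(0)f(A)\le0$ for all $A>0$.

*4) The auxiliary variable:* Letting $B\to\infty$ in $g\le A/B$ gives $s_2q_2(y)\le0$. Define $t(y)\ge0$ by $s_2q_2(y)=-(p-1)t(y)^{p/(p-1)}$. Then

$$f(A)q_1(y)\le\inf_{B>0}\left\{\frac AB+(p-1)t(y)^{\frac p{p-1}}B^{\frac1{p-1}}\right\}=p\,t(y)A^{\frac1p},$$

which is (6).

If $y$ is a maximizer for $(A_0,B_0)$ with $A_0>0$, then both inequalities in $g\le g_p\le A_0/B_0$ are equalities there. So $t(y)$ is given by (4), and $s_1(A_0)q_1(y)=p\,t(y)$. By Step 3, equality in (6) extends to all $B$ and all $A$ with $f(A)f(A_0)\ge0$. This proves Theorem 1. ∎

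*5) Minimization:* For Proposition 1, repeat Step 1 on $A>0$ with supergradients. This gives $p\notin\{0,1\}$, together with (20) and (21) reversed. Both factors in (22) are now positive and their product is at least $1$, so $0<p<1$. The reversed inequalities are then lower bounds on $f(A')/f(A)$ and $h(B')/h(B)$. By Lemma 1, $f$ and $h$ are constant multiples of $A^{1/p}$ and $B^{1/(p-1)}$.

The two sides of the claimed identity are therefore linear combinations of these two powers. Both are tangent to $A/B$ at $(A_0,B_0)$, so their coefficients agree. ∎

## Appendix B: Proof of Theorem 2

Assume M1 and M3. The quantity $\langle\mathbf A\mathbf A^\dagger,\mathbf B^{-1}\rangle$ is determined by $(\mathbf F(\mathbf A),\mathbf H(\mathbf B))$. The matrices $\mathbf A\mathbf A^\dagger$ span $\mathbb S$, and so do the matrices $\mathbf B^{-1}$. Hence

$$\mathbf R(\mathbf F(\mathbf A))=\mathbf A\mathbf A^\dagger,\qquad\mathbf C(\mathbf H(\mathbf B))=\mathbf B^{-1}$$

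define maps on the ranges $\mathcal U$ of $\mathbf F$ and $\mathcal V$ of $\mathbf H$. By (10), $\mathbf F(\mathbf 0)=\mathbf 0$, the set $\mathcal U$ is invariant under right multiplication by a unitary $\mathbf W$, and $\mathbf R(\mathbf U\mathbf W)=\mathbf R(\mathbf U)$.

If $y$ is a maximizer at $(\mathbf U,\mathbf V)$, then

$$\langle\mathbf R(\mathbf U'),\mathbf C(\mathbf V')\rangle\ge\langle\mathbf Q_1(y),\mathbf U'\rangle+\langle\mathbf Q_2(y),\mathbf V'\rangle\tag{23}$$

on $\mathcal U\times\mathcal V$, with equality at $(\mathbf U,\mathbf V)$. So $\mathbf Q_1(y)$ is a subgradient of $\langle\mathbf R(\cdot),\mathbf C(\mathbf V)\rangle$ at $\mathbf U$, and $\mathbf Q_2(y)$ is a subgradient of $\langle\mathbf R(\mathbf U),\mathbf C(\cdot)\rangle$ at $\mathbf V$. Since $\mathbf C(\mathbf V)$ ranges over $\mathbb S_{++}$, it follows that

$$\mathbf R\Big(\sum_j\lambda_j\mathbf U_j\Big)\preceq\sum_j\lambda_j\mathbf R(\mathbf U_j)\tag{24}$$

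for every convex combination of points of $\mathcal U$ that itself lies in $\mathcal U$.

### A. Two Lemmas

Let $\mathcal E\subseteq\mathbb R^k$ be arbitrary, where $k\le d^2$, and let $\Phi:\mathcal E\to\mathbb S$. Call $x\in\mathcal E$ *regular* if there is an injective linear map $D:\mathbb R^k\to\mathbb S$ with the following property. For each $e\in\mathbb R^k$ there are $x_j\in\mathcal E$ and $\varepsilon_j\downarrow0$ such that

$$\frac{x_j-x}{\varepsilon_j}\to e,\qquad\frac{\Phi(x_j)-\Phi(x)}{\varepsilon_j}\to De.$$

At such a point, for any $\mathbf P\in\mathbb S$, every subgradient $\xi$ of $\langle\mathbf P,\Phi\rangle$ satisfies

$$\langle\xi,e\rangle=\langle\mathbf P,De\rangle\quad\text{for all }e.\tag{25}$$

This follows by taking limits in the subgradient inequality along $e$ and $-e$.

*Lemma 2:* Suppose that $\langle\mathbf P,\Phi\rangle$ has a subgradient at every point of $\mathcal E$, for each $\mathbf P$ in some basis of $\mathbb S$. Then $\Phi$ maps the nonregular points to a set of $k$-dimensional Hausdorff measure zero.

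*Proof:* Let $\mathcal E_N$ be the set of points where each of these functions has a subgradient of norm at most $N$. The sets $\mathcal E_1,\mathcal E_2,\ldots$ cover $\mathcal E$. The map $\Phi$ is Lipschitz on $\mathcal E_N$, so it agrees there with a Lipschitz map $\Phi_N$ on $\mathbb R^k$.

By the Lebesgue density theorem and Rademacher's theorem [15], almost every point of the closure of $\mathcal E_N$ is a density point of that closure and a point of differentiability of $\Phi_N$. At a density point $x$, the distance from $x+\varepsilon e$ to $\mathcal E_N$ is $o(\varepsilon)$. Such a point of $\mathcal E_N$ is therefore regular whenever the derivative of $\Phi_N$ is injective.

A Lipschitz map sends null sets to sets of $k$-dimensional measure zero. By the area formula [15], the image of the set where its derivative is not injective also has measure zero. Taking the union over $N$ completes the proof. ∎

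For $\mathbf w\in\mathbb C^d$, put $\phi_{\mathbf w}(\mathbf U)=\mathbf w^\dagger\mathbf R(\mathbf U)\mathbf w$. Let $\mathcal N_{\mathbf w}$ be the span of all complex lines through the origin that lie in $\mathcal U$ and on which $\phi_{\mathbf w}$ vanishes.

*Lemma 3:* Suppose that $\mathbf U\in\mathcal U$, that $\mathbb C\mathbf U'\subseteq\mathcal U$, and that $\phi_{\mathbf w}$ is continuous on $\mathbb C\mathbf U'$. If $\mathbf U-\mathbf U'\in\mathcal N_{\mathbf w}$, then $\phi_{\mathbf w}(\mathbf U)=\phi_{\mathbf w}(\mathbf U')$.

*Proof:* Every element of $\mathcal N_{\mathbf w}$ is an average of finitely many zeros of $\phi_{\mathbf w}$. For $0<\lambda<1$, put $\mathbf N=(\mathbf U-\mathbf U')/(1-\lambda)\in\mathcal N_{\mathbf w}$. Then

$$\mathbf U=\lambda(\mathbf U'/\lambda)+(1-\lambda)\mathbf N,\qquad\lambda\mathbf U'=\lambda\mathbf U+(1-\lambda)(-\lambda\mathbf N).$$

By (24), $\phi_{\mathbf w}(\mathbf U)\le\lambda\phi_{\mathbf w}(\mathbf U'/\lambda)$ and $\phi_{\mathbf w}(\lambda\mathbf U')\le\lambda\phi_{\mathbf w}(\mathbf U)$. Let $\lambda\to1$. ∎

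### B. The Vector Case

In this subsection $n=1$. We show that $\mathbf F$ is linear or conjugate-linear up to a phase.

*1) An Euler identity:* Apply Lemma 2 to $\mathbf C$, with $k=d^2$ and a basis of matrices $\mathbf a\mathbf a^\dagger$. The image $\mathbb S_{++}$ has positive measure, so there is a regular point $\mathbf V_0$, with linear map $D_0$. Put $\mathbf C_0=\mathbf C(\mathbf V_0)$ and $\mathbf G=\mathbf C_0-D_0\mathbf V_0$.

If $y$ is a maximizer at $(\mathbf u,\mathbf V_0)$, then (25) gives $\langle\mathbf Q_2(y),\mathbf V_0\rangle=\langle\mathbf R(\mathbf u),D_0\mathbf V_0\rangle$. By the equality case of (23), the function $\langle\mathbf R(\cdot),\mathbf C_0\rangle$ therefore has, at every $\mathbf u\in\mathcal U$, a subgradient $\boldsymbol\xi$ with

$$\langle\boldsymbol\xi,\mathbf u\rangle=\langle\mathbf R(\mathbf u),\mathbf G\rangle.\tag{26}$$

*2) A dense set of lines is mapped to lines:* Let $\mathcal E$ be the set of $\mathbf u\in\mathcal U$ whose first entry is real, viewed as a subset of $\mathbb R^{2d-1}$. By phase invariance, $\mathbf R(\mathcal E)$ contains the manifold $\mathcal M=\{\mathbf a\mathbf a^\dagger:\mathbf a\ne\mathbf 0\}$, which has dimension $2d-1$.

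Call $\mathbf a\ne\mathbf 0$ *good* if $\mathbf a\mathbf a^\dagger=\mathbf R(\mathbf u)$ for a regular point $\mathbf u$ of $\mathbf R|_{\mathcal E}$. Lemma 2, with a basis of positive definite matrices, shows that these images are dense in $\mathcal M$. The map $\mathbf a\mapsto\mathbf a\mathbf a^\dagger$ is open onto $\mathcal M$, so good vectors are dense in $\mathbb C^d$.

Fix a good $\mathbf a$, with its regular point $\mathbf u$ and linear map $D$. Applying (25) to all $\mathbf P\in\mathbb S_{++}$ gives

$$\mathbf R(\mathbf u')\succeq\mathbf a\mathbf a^\dagger+D(\mathbf u'-\mathbf u),\qquad\mathbf u'\in\mathcal E.$$

The range of $D$ is tangent to $\mathcal M$, so $D(\mathbf u'-\mathbf u)=\mathbf b\mathbf a^\dagger+\mathbf a\mathbf b^\dagger$ for some $\mathbf b$. If $\mathbf R(\mathbf u')=\kappa\mathbf a\mathbf a^\dagger$ with $\kappa\ge0$, then

$$(\kappa-1)\mathbf a\mathbf a^\dagger-\mathbf b\mathbf a^\dagger-\mathbf a\mathbf b^\dagger\succeq\mathbf 0.$$

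The quadratic form of this matrix vanishes at every $\mathbf w\perp\mathbf a$, so the matrix annihilates every such $\mathbf w$. This gives $\mathbf b^\dagger\mathbf w=0$, hence $\mathbf b\in\mathbb C\mathbf a$.

Thus $\mathbf u'-\mathbf u$ lies in $D^{-1}(\mathbb R\mathbf a\mathbf a^\dagger)$, which has dimension at most one. Taking $\mathbf u'=\mathbf 0$ identifies this subspace as $\mathbb R\mathbf u$. By phase invariance, $\mathbf F(\mathbb C\mathbf a)\subseteq\mathbb C\mathbf u=\mathbb C\mathbf F(\mathbf a)$.

*3) Homogeneity on good lines:* For a good $\mathbf a$ and $x\ge0$, put $\varphi(x)=\|\mathbf F(\sqrt x\,\mathbf a)\|/\|\mathbf F(\mathbf a)\|$. Then $\varphi(0)=0$, $\varphi(1)=1$, and $\varphi(x)>0$ for $x>0$. By Step 2, the point $\varphi(x)\mathbf F(\mathbf a)$ belongs to $\mathcal U$, and $\mathbf R$ maps it to $x\mathbf a\mathbf a^\dagger$. The subgradient in (26) gives, for $x>0$ and $x'\ge0$,

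$$\frac{x'}{x}\ge1+p(\mathbf a)\left(\frac{\varphi(x')}{\varphi(x)}-1\right),\qquad p(\mathbf a)=\frac{\mathbf a^\dagger\mathbf G\mathbf a}{\mathbf a^\dagger\mathbf C_0\mathbf a}.$$

The choice $x'=0$ shows that $p(\mathbf a)\ge1$. Exchanging $x$ and $x'$ gives the hypothesis of Lemma 1 with $\psi(z)=[1+(z^{-1}-1)/p(\mathbf a)]^{-1}$. Hence $\varphi(x)=x^{1/p(\mathbf a)}$, and

$$\mathbb C\mathbf F(\mathbf a)\subseteq\mathcal U,\qquad\mathbf R(s\mathbf F(\mathbf a))=|s|^{p(\mathbf a)}\mathbf a\mathbf a^\dagger\quad(s\in\mathbb C).\tag{27}$$

*4) Extension to all vectors:* Let $\mathbf a_1,\ldots,\mathbf a_d$ be a basis of good vectors, with dual basis given by $\mathbf w_i^\dagger\mathbf a_j=\delta_{ij}$. By (27), $\mathbf F(\mathbf a_j)\in\mathcal N_{\mathbf w_i}$ for $j\ne i$. Lemma 3 with $\mathbf U'=\mathbf 0$ shows that $\mathbf F(\mathbf a_i)\notin\mathcal N_{\mathbf w_i}$. The vectors $\mathbf F(\mathbf a_j)$ therefore form a basis.

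Let $\boldsymbol\ell^\dagger\mathbf u$ be the first coordinate of $\mathbf u$ in this basis. Lemma 3 and (27) give

$$\phi_{\mathbf w_1}(\mathbf u)=|\boldsymbol\ell^\dagger\mathbf u|^{p(\mathbf a_1)},\qquad\mathbf u\in\mathcal U.$$

Evaluating this on the line $\mathbb C\mathbf F(\mathbf a)$ shows that $p(\mathbf a)=p(\mathbf a_1)$ for every good $\mathbf a$ with $\mathbf w_1^\dagger\mathbf a\ne0$. Given any good $\mathbf a_1$ and $\mathbf a$, density allows us to choose $\mathbf a_2,\ldots,\mathbf a_d$ spanning a hyperplane that contains neither. So $p(\mathbf a)$ is a constant $p$.

The vectors $\mathbf w_1$ obtained in this way are dense. Since $\mathcal U$ spans $\mathbb C^d$, the corresponding $\boldsymbol\ell$ stays bounded when $\mathbf w_1$ converges. Passing to subsequences, we obtain for every $\mathbf w$ a vector $\boldsymbol\ell(\mathbf w)$ such that

$$|\boldsymbol\ell(\mathbf w)^\dagger\mathbf F(\mathbf a)|=|\mathbf w^\dagger\mathbf a|^{2/p}\quad\text{for all }\mathbf a\in\mathbb C^d.\tag{28}$$

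*5) The exponent is two:* Let $\mathbf L$ have rows $\boldsymbol\ell(\mathbf e_i)^\dagger$. By (28), $\mathbf L\mathbf F(\mathbf e_j)$ equals $\mathbf e_j$ up to a phase, so $\mathbf L$ is invertible. Put $\tilde{\mathbf F}=\mathbf L\mathbf F$ and $\tilde{\boldsymbol\ell}=(\mathbf L^\dagger)^{-1}\boldsymbol\ell$. These maps also satisfy (28), and their entries obey

$$|\tilde F_j(\mathbf a)|=|a_j|^{2/p},\qquad|\tilde\ell_j(\mathbf w)|=|w_j|^{2/p}.\tag{29}$$

Here we use $d\ge2$. Take $\mathbf a=\zeta\mathbf e_1+\mathbf e_2$ and $\mathbf w=\mathbf e_1-\overline{\zeta'}\mathbf e_2$. By (29), up to phases, we may write

$$\tilde{\mathbf F}(\mathbf a)=\chi(\zeta)\mathbf e_1+\mathbf e_2,\qquad\tilde{\boldsymbol\ell}(\mathbf w)=\mathbf e_1-\overline{\nu(\zeta')}\mathbf e_2.$$

Then (28) reads $|\chi(\zeta)-\nu(\zeta')|=|\zeta-\zeta'|^{2/p}$. Setting $\zeta=\zeta'$ gives $\nu=\chi$. So $\chi:\mathbb C\to\mathbb C$ raises every distance to the power $2/p$.

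Consider the points $0$, $1$, and $e^{\pm\mathrm i\pi/3}$. Their images form two distinct unit equilateral triangles with a common side, so the images of $e^{\pm\mathrm i\pi/3}$ are at distance $\sqrt3$. Hence $(\sqrt3)^{2/p}=\sqrt3$, and $p=2$.

*6) Linearity:* By (29), $\tilde{\mathbf F}$ and $\tilde{\boldsymbol\ell}$ now preserve norms. Setting $\mathbf a=\mathbf w$ in (28) gives equality in the Cauchy–Schwarz inequality, so $\tilde{\boldsymbol\ell}(\mathbf w)$ equals $\tilde{\mathbf F}(\mathbf w)$ up to a phase. Consequently

$$|\tilde{\mathbf F}(\mathbf w)^\dagger\tilde{\mathbf F}(\mathbf a)|=|\mathbf w^\dagger\mathbf a|\quad\text{for all }\mathbf w,\mathbf a.$$

Wigner's theorem [13], [14] states that any map $\mathbb C^d\to\mathbb C^d$ with this property is a linear or conjugate-linear isometry multiplied by a scalar function of modulus one. There is thus a linear or conjugate-linear bijection $\Lambda$ such that $\Lambda\mathbf F(\mathbf a)$ equals $\mathbf a$ up to a phase. By phase invariance,

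$$\mathcal U=\mathbb C^d,\qquad\mathbf R(\mathbf u)=(\Lambda\mathbf u)(\Lambda\mathbf u)^\dagger.\tag{30}$$

### C. The Matrix Case

Now let $n$ be arbitrary. Applying (10) with $\mathbf W=\mathrm{diag}(1,-1,\ldots,-1)$ shows that $\mathbf F(\mathbf a\mathbf e_1^\top)$ vanishes outside its first column. Restricting $g$ to such numerators gives a transform with $n=1$, to which (30) applies. Let $\Lambda$ act on matrices column by column. By unitary invariance, $\mathcal U$ contains every matrix $\mathbf U$ of rank at most one, and for these matrices

$$\mathbf R(\mathbf U)=(\Lambda\mathbf U)(\Lambda\mathbf U)^\dagger.\tag{31}$$

Take any $\mathbf U\in\mathcal U$ and any unit vector $\mathbf w$. Put $\mathbf U'=\Lambda^{-1}(\mathbf w\mathbf w^\dagger\Lambda\mathbf U)$, which has rank at most one. The difference $\mathbf U-\mathbf U'$ is a sum of single-column matrices $\mathbf N$ with $\mathbf w^\dagger\Lambda\mathbf N=\mathbf 0$, so it lies in $\mathcal N_{\mathbf w}$. Lemma 3 gives $\phi_{\mathbf w}(\mathbf U)=\|\mathbf w^\dagger\Lambda\mathbf U\|^2$. Hence (31) holds on all of $\mathcal U$.

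The matrix $\tilde{\mathbf A}=\Lambda\mathbf F(\mathbf A)$ thus satisfies $\tilde{\mathbf A}\tilde{\mathbf A}^\dagger=\mathbf A\mathbf A^\dagger$, so $\tilde{\mathbf A}=\mathbf A\mathbf W(\mathbf A)$ for some unitary $\mathbf W(\mathbf A)$. Since $\Lambda\mathcal U$ is invariant under right unitary multiplication, $\tilde{\mathbf A}$ ranges over all of $\mathbb C^{d\times n}$.

Define $\mathbf Z(y)$ by requiring $\langle\mathbf Q_1(y),\mathbf U\rangle=2\langle\mathbf Z(y),\Lambda\mathbf U\rangle$ for all $\mathbf U$. Condition M3 gives

$$2\langle\mathbf Z(y),\tilde{\mathbf A}\rangle+\langle\mathbf Q_2(y),\mathbf H(\mathbf B)\rangle\le\mathrm{tr}(\tilde{\mathbf A}^\dagger\mathbf B^{-1}\tilde{\mathbf A}).$$

Choosing $\tilde{\mathbf A}=\mathbf B\mathbf Z(y)$ yields

$$\langle\mathbf Q_2(y),\mathbf H(\mathbf B)\rangle\le-\mathrm{tr}\big(\mathbf Z(y)^\dagger\mathbf B\mathbf Z(y)\big),\tag{32}$$

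which proves (11). Completing the square in (11) shows that any maximizer $y$ for $(\mathbf A,\mathbf B)$ satisfies $\mathbf Z(y)=\mathbf B^{-1}\tilde{\mathbf A}$ and gives equality in (32). In particular, $\mathbf Z$ is onto.

Finally, assume M4. Fix $\mathbf B$, replace $\tilde{\mathbf A}$ by $s\tilde{\mathbf A}$, divide $g$ by $s$, and let $s\to\infty$. This shows that $\langle\mathbf Z(y),\tilde{\mathbf A}\rangle$ is concave in $y$ for every $\tilde{\mathbf A}$. Using both $\tilde{\mathbf A}$ and $-\tilde{\mathbf A}$, we conclude that $\mathbf Z$ is real-affine. It maps a subset of $\mathbb C^{d\times n}$ onto $\mathbb C^{d\times n}$, so it is a bijection and $\mathcal Y=\mathbb C^{d\times n}$.

Given any $y$ and $\mathbf B$, choose $\tilde{\mathbf A}=\mathbf B\mathbf Z(y)$. A maximizer $y'$ for this pair has $\mathbf Z(y')=\mathbf Z(y)$, so $y'=y$. Equality therefore holds in (32) for all $y$ and $\mathbf B$, and (11) is an identity. ∎

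## References

[1] K. Shen and W. Yu, "Fractional programming for communication systems—Part I: Power control and beamforming," *IEEE Trans. Signal Process.*, vol. 66, no. 10, 2018, arXiv:1802.10192.

[2] W. Dinkelbach, "On nonlinear fractional programming," *Manage. Sci.*, vol. 13, no. 7, 1967.

[3] K. Shen, W. Yu, L. Zhao, and D. P. Palomar, "Optimization of MIMO device-to-device networks via matrix fractional programming: A minorization-maximization approach," arXiv:1808.05678.

[4] Y. Chen, L. Zhao, and K. Shen, "Mixed max-and-min fractional programming for wireless networks," arXiv:2305.02704.

[5] K. Shen, K. M. Attiah, Y. Chen, and W. Yu, "Connections between quadratic transform for fractional programming and Schur complement," arXiv:2609.21730.

[6] K. Shen and W. Yu, "Quadratic transform for fractional programming in signal processing and machine learning," *IEEE Signal Process. Mag.*, 2025, arXiv:2503.09977.

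[7] J. Zhao, L. Qian, and W. Yu, "Human-centric resource allocation in the Metaverse over wireless communications," *IEEE J. Sel. Areas Commun.*, vol. 42, no. 3, 2024.

[8] L. Qian *et al.*, "A unified successive approximation framework for general coupled multiplicative and fractional optimization: HM-GM-AM-QM transforms and applications," arXiv:2412.05828.

[9] Z. Jiao, X. Yi, S. Jin, and G. Caire, "Rethinking fractional programming for joint uplink scheduling and power control in multicell wireless networks," arXiv:2607.01769.

[10] K. Shen, Z. Zhao, Y. Chen, Z. Zhang, and H. V. Cheng, "Accelerating quadratic transform and WMMSE," *IEEE J. Sel. Areas Commun.*, 2024, arXiv:2312.05726.

[11] J. Aczél, *Lectures on Functional Equations and Their Applications*. Academic Press, 1966.

[12] K. Lange, *MM Optimization Algorithms*. SIAM, 2016.

[13] J. Rätz, "On Wigner's theorem: Remarks, complements, comments, and corollaries," *Aequationes Math.*, vol. 52, 1996.

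[14] Gy. P. Gehér, "An elementary proof for the non-bijective version of Wigner's theorem," *Phys. Lett. A*, vol. 378, pp. 2054–2057, 2014.

[15] L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions*. CRC Press, 1992.
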